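\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pu}{\mathcal P}
\newcommand{\Ps}{\mathcal P_{\mathsf s}}
\newcommand{\Lb}{\mathcal L_b}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\tH}{\widetilde H}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Neut}{\mathsf{Neut}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Emp}{\mathsf{Emp}_N}
\newcommand{\Av}{\mathsf A_N}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
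\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Large deviations in the quantum quasi-1D jellium:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum jellium with Maxwell--Boltzmann statistics can be represented as a gas of Brownian bridges with Coulomb interaction. On a quasi-one-dimensional strip, Hirsch, Jansen and Jung proved a process-level large deviation principle for this gas. We give a short, self-contained proof of their theorem, with the same rate function and topology. The construction of screened electric fields is replaced by a duality estimate: we multiply the field by a cutoff function and bound the resulting stray charge with the Poincar\'e and trace inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Wigner's jellium \cite{Wig34}, electrons repel one another through the Coulomb potential and are held together by a uniform background of the opposite charge. The quasi-one-dimensional version describes a wire of fixed cross-section. Wigner expected the electrons to form a lattice at low density, and signs of such order have been seen in carbon nanotubes \cite{DB08}. On the mathematical side, translation symmetry is known to be broken in the classical jellium on the line \cite{AM80} and on strips \cite{AJJ10}, and in the quantum jellium on the line \cite{BL75,JJ14}.

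Lebl\'e and Serfaty \cite{LS17} proved a large deviation principle (LDP) for the empirical fields of classical Coulomb and Riesz gases. Hirsch, Jansen and Jung \cite{HJJ22} carried their method over to the quantum quasi-one-dimensional jellium, where the Feynman--Kac formula turns each particle into a Brownian bridge. We know of no other proof of their theorem. Its hard part is the lower bound, which rests on \emph{screening}, a technique developed in \cite{ACO09,SS12,RS16}. One changes a configuration near the ends of a long block and builds, cell by cell, a compatible electric field with no flux through the ends. For bridges, a single change has to work at all times, although charges move across every interface. This is the subject of Sections 4--6 of \cite{HJJ22}.\footnote{Numbered references to \cite{HJJ22} follow the arXiv version.}

In this work we prove the same theorem without building such a field. We write the energy of a block as a supremum over test functions and simply multiply the given field by a cutoff. This leaves some stray charge near each cut. By Gauss's law its total is an integer that does not depend on time, so finitely many extra particles or holes cancel it. What remains is neutral and localized, and the Poincar\'e inequality shows that test functions hardly see it. Bridges that cross the cut need no separate treatment.

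Section \ref{sec:model} recalls the model, states the theorem and compares the two proofs. Section \ref{sec:top} reduces the theorem to two local bounds and proves the upper one. The duality estimate is in Section \ref{sec:screen}, and Section \ref{sec:lower} derives the lower bound from it.

\section{Model and main result}\label{sec:model}

The model and the rate function are those of \cite{HJJ22}. Fix $k\ge1$, $\beta>0$ and $\eta\in(0,1/4)$. Constants denoted by $C$ depend only on these three parameters. We write $P(f)$ for $\int f\,\dd P$.

\subsection{Smeared charges}
Let $D=[0,1]^k$ with periodic boundary conditions, and let $S=\R\times D$, with points $z=(x,y)$ and origin $o$. A \emph{window} is a set $[u,v]\times D$ with integers $u<v$. We put $\La_N=[0,N]\times D$ and call $T_j=[j,j+1]\times D$ a \emph{cell}. The Green's function, which solves $-\Delta g=\delta_o$, is
\begin{equation}\label{eq:green}
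g(x,y)=-\frac{|x|}2+\sum_{n\in\Z^k\setminus\{0\}}\frac{e^{-2\pi|n||x|}}{4\pi|n|}\,e^{2\pi i n\cdot y}.
\end{equation}
Let $\delta^\eta_z$ be the uniform probability measure on the sphere $\partial B_\eta(z)$. With $\mathcal D(\mu,\mu')=\iint g(z-z')\mu(\dd z)\mu'(\dd z')$, the potential energy of $N$ particles is
\[
\mathcal H^\eta_{\La_N}(z_1,\dots,z_N)=\sum_{i<j}\mathcal D(\delta^\eta_{z_i},\delta^\eta_{z_j})-\sum_i\mathcal D(\delta^\eta_{z_i},\one_{\La_N})+\tfrac12\mathcal D(\one_{\La_N},\one_{\La_N}).
\]

\subsection{Configuration space and Gibbs measure}
A \emph{bridge} is a continuous path $b:[0,\beta]\to S$ with $b(0)=b(\beta)$, and $b_x$ is its first coordinate. Let $\Conf$ be the space of sets $\om$ of bridges of which only finitely many start in any bounded region. Its $\sigma$-algebra is generated by the numbers of bridges in Borel sets of paths. We write $\om_K$ for the bridges of $\om$ that start in $K$, $\Conf(K)$ for the set of all such $\om_K$, and $P_K$ for the law of $\om_K$ under $P$. The neutral configurations in a window form the set $\Neut(K)=\{\om\in\Conf(K):\#\om=|K|\}$.

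Let $\Pois$ be the law of the unit-intensity Poisson process on $S$, with an independent standard Brownian bridge attached to each point. Let $\PP_N$, with expectation $\E_N$, be $\Pois_{\La_N}$ conditioned on $\#\om=N$. Thus $\PP_N$ describes $N$ independent bridges with uniform starting points in $\La_N$. Writing $\om(t)=(b(t))_{b\in\om}$, the Gibbs measure is
\[
\mu_{N,\beta}(\dd\om)=\frac1{Z_{N,\beta}}\exp\Big(-\int_0^\beta\mathcal H^\eta_{\La_N}(\om(t))\,\dd t\Big)\PP_N(\dd\om).
\]
In all random configurations below, almost surely no bridge starts at an integer abscissa, so the overlap of adjacent windows is harmless.

\subsection{Empirical field and topology}
The shift $\theta_i(x,y)=(x-i,y)$, $i\in\Z$, acts on bridges and configurations. Let $\Pu$ be the set of probability measures on $\Conf$, and $\Ps$ the set of shift-invariant ones. The \emph{empirical field} and the associated averages are
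\[
\Emp(\om)=\frac1N\sum_{i=0}^{N-1}\delta_{\theta_i\om},\qquad \Av f=\frac1N\sum_{i=0}^{N-1}f\circ\theta_i .
\]
Let $\Lb$ be the space of bounded measurable functions on $\Conf$ that depend only on $\om_K$ for some window $K$. The $\tau_{\Lb}$-topology on $\Pu$ is generated by the maps $P\mapsto P(f)$, $f\in\Lb$. The $\sigma$-algebra on $\Pu$ is generated by the same maps for all bounded measurable $f$.

\subsection{Entropy}
Let $\Ent(\mu|\mu')$ be the relative entropy. It is convex in $\mu$, additive over products, does not increase under measurable maps, and satisfies the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ98}
\begin{equation}\label{eq:DV}
\Ent(\mu|\mu')=\sup\{\mu(h): h\text{ bounded and measurable},\ \mu'(e^h)\le1\}.
\end{equation}
For $P\in\Ps$, the sequence $\Ent(P_{\La_N}|\Pois_{\La_N})$ is superadditive, so the \emph{specific relative entropy} is
\[
\ent(P)=\lim_{N\to\infty}\frac1N\Ent(P_{\La_N}|\Pois_{\La_N})=\sup_N\frac1N\Ent(P_{\La_N}|\Pois_{\La_N});
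\]
see \cite[Remark 2.5]{GZ93}.

\subsection{Energy}
For a family $\rho=(\rho_t)_{t\le\beta}$ of signed measures, and for functions or vector fields on $S\times[0,\beta]$, we use the time averages
\[
\la\rho,\phi\ra=\frac1\beta\int_0^\beta\!\!\int_S\phi_t\,\dd\rho_t\,\dd t,\qquad (F,G)_K=\frac1\beta\int_0^\beta\!\!\int_KF_t\cdot G_t\,\dd z\,\dd t,\qquad\|F\|_K^2=(F,F)_K .
\]
A \emph{test function} is a bounded continuous $\phi:S\times[0,\beta]\to\R$ that is Lipschitz in $z$, uniformly in $t$. Gradients are taken in $z$. For a window $\La$ and $\om\in\Conf(\La)$, the charge distribution, the potential and the energy are
\[
\rho^{\om,\La}_t=\sum_{b\in\om}\delta^\eta_{b(t)}-\one_\La\,\dd z,\qquad V^{\om,\La}_t=g*\rho^{\om,\La}_t,\qquad H_\La(\om)=\tfrac12\|\nabla V^{\om,\La}\|_S^2 .
\]
The following standard facts are checked in Appendix \ref{app}.

\begin{lemma}[Gauss's law]\label{lem:gauss}
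Let $\om\in\Neut(\La)$. Then $V^{\om,\La}$ is a test function whose gradient decays exponentially in $|x|$, and for every test function $\phi$,
\begin{equation}\label{eq:gauss}
\la\rho^{\om,\La},\phi\ra=(\nabla V^{\om,\La},\nabla\phi)_S .
\end{equation}
Moreover, $\int_0^\beta\mathcal H^\eta_{\La_N}(\om(t))\,\dd t-\beta H_{\La_N}(\om)$ is constant on $\Neut(\La_N)$.
\end{lemma}

Put $r_R=\lceil R^{7/8}\rceil$. For a window $K=[u,u+R]\times D$, let $K^-=[u+r_R,u+R-r_R]\times D$, and let $\Theta(K)$ be the set of configurations in which no bridge starting outside $K$ ever meets $K^-$.

\begin{definition}[Expected specific energy]\label{def:W}
An \emph{extension} of $\om$ from $K$ is a pair $(\tilde\om,\La)$, where $\La\supseteq K$ is a window, $\tilde\om\in\Neut(\La)\cap\Theta(K)$ and $\tilde\om_K=\om_K$. Taking the infimum over all extensions, set
\[
\tH_K(\om)=\inf\tfrac12\|\nabla V^{\tilde\om,\La}\|_K^2,\qquad W^M_R=\big(R^{-1}\tH_{\La_R}\big)\wedge M .
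\]
For $P\in\Ps$ with $\ent(P)<\infty$, define
\begin{equation}\label{eq:W}
\W^M(P)=\lim_{R\to\infty}P(W^M_R),\qquad\W(P)=\lim_{M\to\infty}\W^M(P)=\sup_M\W^M(P).
\end{equation}
\end{definition}

The function $\tH_K$ is measurable (Appendix \ref{app}), so $W^M_R\in\Lb$.

\subsection{Main result: large deviation principle}
Let
\[
I(P)=\beta\,\W(P)+\ent(P)
\]
if $P\in\Ps$ and $\ent(P)<\infty$, and let $I(P)=\infty$ otherwise. This is the function $\beta\mathcal F_\beta$ of \cite{HJJ22}.

\begin{theorem}[LDP for the empirical fields; {\cite[Theorem 2.6]{HJJ22}}]\label{thm}
The limits in \eqref{eq:W} exist, the sublevel sets of $I$ are compact in the $\tau_{\Lb}$-topology, and
\[
\lim_{N\to\infty}\frac1N\log\E_N\big[e^{-\beta H_{\La_N}}\big]=-\inf_\Pu I>-\infty .
\]
For every measurable $A\subseteq\Pu$, with closure $\overline A$ and interior $A^\circ$,
\begin{align*}
\limsup_{N\to\infty}\frac1N\log\mu_{N,\beta}(\Emp\in A)&\le-\Big(\inf_{\overline A}I-\inf_\Pu I\Big),\\
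\liminf_{N\to\infty}\frac1N\log\mu_{N,\beta}(\Emp\in A)&\ge-\Big(\inf_{A^\circ}I-\inf_\Pu I\Big).
\end{align*}
\end{theorem}

\subsection{Summary of contributions}
We use no result of \cite{HJJ22} or \cite{LS17}, and no other LDP. We do keep their overall plan: sliding windows for the upper bound, and independent blocks, repaired near a well-chosen boundary, for the lower bound. The simplifications are as follows.
\begin{itemize}
\item Proposition \ref{prop:screen} replaces the screening construction. There is no rearrangement of crossing bridges, no notion of dense or tame abscissas, no separate charge-imbalance estimate and no boundary value problem. This is the main new step. Its ingredients are classical: the Dirichlet principle, and a cutoff in a layer chosen by averaging, as in De Giorgi's slicing argument. Our dual energy is a version of the subadditive Neumann energy used by Armstrong and Serfaty \cite{AS21}, and the integrality of the flux is the mechanism behind \cite{AM80,AJJ10}.
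\item The repaired block is used as a trial measure in Jensen's inequality. This standard change of measure replaces the Poisson--binomial coupling and Sanov's theorem. Random repairs also appear in \cite{AS21}.
\item One functional, the sum of the squared ranges, controls all fluctuations of the bridges. Lemmas \ref{lem:range} and \ref{lem:window} are streamlined forms of \cite[Proposition 3.1 and Lemmas 3.3, 3.4, 3.7]{HJJ22}; the entropy argument goes back to \cite[Lemma 5.2]{GZ93}.
\item We embed $\Pu$ in a compact space of linear functionals, a device familiar from Sanov's theorem in the $\tau$-topology \cite{dA94}, \cite[Section 6.2]{DZ98}. The upper bound then needs only Chebyshev's inequality in place of the LDP of \cite{Geo93}. Lower semicontinuity and goodness of $I$ follow from the two local bounds.
\end{itemize}

\section{Top-level proof}\label{sec:top}

For measurable $A\subseteq\Pu$, put
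\[
\nu_N(A)=\E_N\big[e^{-\beta H_{\La_N}}\one\{\Emp\in A\}\big]\le1 .
\]
By Lemma \ref{lem:gauss}, $\mu_{N,\beta}(\Emp\in A)=\nu_N(A)/\nu_N(\Pu)$. Let $\Pu^*$ be the set of positive linear functionals $p$ on $\Lb$ with $p(1)=1$, under pointwise convergence. It is compact by Tychonoff's theorem and contains $\Pu$ as a topological subspace. We set $I=\infty$ on $\Pu^*\setminus\Pu$.

\begin{proposition}[Existence of the specific energy]\label{prop:exist}
If $P\in\Ps$ and $\ent(P)<\infty$, then $P(W^M_R)$ converges as $R\to\infty$, for every $M>0$.
\end{proposition}

\begin{proposition}[Local upper bound]\label{prop:upper}
Let $p\in\Pu^*$ and $0<c<I(p)$. There is $f\in\Lb$ such that $p(f)>c$ and
\[
\limsup_{N\to\infty}\frac1N\log\nu_N(\{P:P(f)>c\})\le-c .
\]
\end{proposition}

\begin{proposition}[Local lower bound]\label{prop:lower}
If $I(P)<\infty$ and $U\subseteq\Pu$ is a measurable neighborhood of $P$, then $\liminf_N\frac1N\log\nu_N(U)\ge-I(P)$. Moreover, $\nu_N(\Pu)\ge e^{-CN}$.
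\end{proposition}

We first deduce the theorem from these three statements.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $A$ be measurable. Proposition \ref{prop:lower} gives $\liminf_N\frac1N\log\nu_N(A)\ge-\inf_{A^\circ}I$. Next, let $0<c<\inf_{\overline A}I$. The closure of $A$ in $\Pu^*$ is compact and meets $\Pu$ in $\overline A$, so $I>c$ on it. It is therefore covered by finitely many of the open sets $\{p:p(f)>c\}$ from Proposition \ref{prop:upper}. Together with $\nu_N\le1$, this yields $\limsup_N\frac1N\log\nu_N(A)\le-\inf_{\overline A}I$. Taking $A=\Pu$ shows that $\frac1N\log\nu_N(\Pu)\to-\inf I$, and the limit is at least $-C$. Dividing by $\nu_N(\Pu)$ gives the two bounds of the theorem.

Finally, let $I(p)>c'\ge0$. Pick $c\in(c',I(p))$ and $f$ as in Proposition \ref{prop:upper}. Comparing with Proposition \ref{prop:lower}, we see that $I\ge c$ on the neighborhood $\{p':p'(f)>c\}$ of $p$. Hence $\{I\le c'\}$ is closed in $\Pu^*$, and so it is a compact subset of $\Pu$.
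\end{proof}

\subsection{Existence of the specific energy}
For a bridge $b$ and a finite configuration $\om$, put
\[
\psi(b)=\max_{t\le\beta}|b_x(t)-b_x(0)|,\qquad\Psi(\om)=\sum_{b\in\om}(1+\psi(b))^2 .
\]

\begin{lemma}[Ranges]\label{lem:range}
For every $c>0$ there is $\kappa$ such that $\PP_N(\Psi>\kappa N)\le e^{-cN}$ for all $N$. For every $P\in\Ps$ we have $P_{\La_N}(\Psi)\le C(1+\ent(P))N$.
\end{lemma}

\begin{lemma}[Sliding windows]\label{lem:window}
For $R\le N$ and $\om\in\Conf(\La_N)$,
\[
\Av W^M_R(\om)\le W^M_N(\om)+\frac MN\Big(2r_N+R+\frac{2\Psi(\om)}{r_R}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Integrate Lemma \ref{lem:window} against $P_{\La_N}$. For $0\le i\le N-R$, the function $W^M_R\circ\theta_i$ has mean $P(W^M_R)$. Letting $N\to\infty$ and using Lemma \ref{lem:range}, we get
\[
P(W^M_R)\le\liminf_{N\to\infty}P(W^M_N)+CM(1+\ent(P))/r_R .
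\]
Now take the upper limit as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:range}]
A Brownian bridge satisfies $\PP(\psi>s)\le2e^{-2s^2/\beta}$, so $\gamma=\E[e^{(1+\psi)^2/\beta}]$ is finite. Chebyshev's inequality gives $\PP_N(\Psi>\kappa N)\le(\gamma e^{-\kappa/\beta})^N$. Since $\Pois_{\La_N}(e^{\Psi/\beta})=e^{(\gamma-1)N}$, formula \eqref{eq:DV} and monotone convergence give $P_{\La_N}(\Psi)\le\beta(\ent(P)+\gamma)N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Let $K_i=[i,i+R]\times D$. Call $i\in\{0,\dots,N-1\}$ \emph{good} if $K_i\subseteq\La_N^-$ and $\om\in\Theta(K_i)$. At most $2r_N+R$ indices violate the first condition. A bridge $b$ can violate the second only if $\psi(b)>r_R$, and then for at most $2\psi(b)\le2\psi(b)^2/r_R$ indices. So at most $2r_N+R+2\Psi(\om)/r_R$ indices are not good, and each contributes at most $M$ to $N\Av W^M_R(\om)$.

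An extension $(\tilde\om,\La)$ of $\om$ from $\La_N$ is also an extension from $K_i$ for every good $i$. Each cell lies in at most $R$ of the $K_i$, so
\[
\sum_{i\text{ good}}W^M_R(\theta_i\om)\le\frac1{2R}\sum_{i\text{ good}}\|\nabla V^{\tilde\om,\La}\|_{K_i}^2\le\frac12\|\nabla V^{\tilde\om,\La}\|^2_{\La_N}.
\]
The left-hand side is thus at most $\tH_{\La_N}(\om)$. It is also at most $MN$, hence at most $NW^M_N(\om)$.
\end{proof}

\subsection{LDP upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Suppose that $p(h)\ne p(h\circ\theta_1)$ for some $h\in\Lb$. Take for $f$ a multiple of $h-h\circ\theta_1$ with $p(f)>c$. Then $\Av f\to0$ uniformly, and the set in question has $\nu_N$-measure zero for large $N$. So we may assume that $p$ is shift-invariant. If $p\notin\Pu$, put $\ent(p)=\infty$.

\smallskip\noindent\textbf{Step 1: Entropy.}
We claim that for every real $c'<\ent(p)$ there are $L\ge1$ and $h\in\Lb$, depending only on $\om_{\La_L}$, with
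\begin{equation}\label{eq:h}
\Pois(e^h)\le1,\qquad p(h)>c'L .
\end{equation}
For $p\in\Pu$ this follows from \eqref{eq:DV}. Let $p\notin\Pu$. The space $\Conf$ is the product of the standard Borel spaces $\Conf([j,j+1)\times D)$. By Kolmogorov's extension theorem and shift invariance, $p$ must fail to be countably additive on the events depending on some $\om_{\La_L}$. So there are such events $G_n\downarrow\emptyset$ with $\inf_np(\one_{G_n})>0$. Then $h=s\one_{G_n}-1$ satisfies \eqref{eq:h} if we choose first $s$ and then $n$ large.

Under $\Pois$, the variables $h\circ\theta_i$ with $i$ in a fixed residue class modulo $L$ are independent. H\"older's inequality over the $L$ classes gives $\Pois\big(\exp(\frac1L\sum_{i=0}^{N-L}h\circ\theta_i)\big)\le1$. Since $h$ is bounded and $\Pois_{\La_N}(\#\om=N)=e^{-o(N)}$, it follows that
\begin{equation}\label{eq:holder}
\E_N\big[e^{N\Av h/L}\big]\le e^{o(N)} .
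\end{equation}

\smallskip\noindent\textbf{Step 2: Energy.}
Take $\kappa$ from Lemma \ref{lem:range}. If $\ent(p)=\infty$, use $c'=c$ and put $f=h/L$. Otherwise, choose $M$ and $c'<\ent(p)$ with $c'+\beta\W^M(p)>c$, and put
\[
f=h/L+\beta\big(W^M_R-2M\kappa/r_R\big)
\]
with $R$ large. In both cases $p(f)>c$. A configuration in $\Neut(\La_N)$ is an extension of itself, so $NW^M_N\le H_{\La_N}$ there. Thus Lemma \ref{lem:window}, or just $H_{\La_N}\ge0$ in the first case, gives
\[
N\Av f-\beta H_{\La_N}\le N\Av h/L+o(N)\quad\text{uniformly on }\Neut(\La_N)\cap\{\Psi\le\kappa N\}.
\]
By Chebyshev's inequality and \eqref{eq:holder},
\[
\nu_N(\{P:P(f)>c\})\le\PP_N(\Psi>\kappa N)+e^{-cN+o(N)}\E_N\big[e^{N\Av h/L}\big]\le e^{-cN+o(N)}.\qedhere
\]
\end{proof}

\section{Screening by duality}\label{sec:screen}

This section is deterministic. We show that a configuration with moderate energy and ranges can be changed near the ends of $\La_R$ so that its \emph{dual energy} is at most $\tH_{\La_R}+o(R)$.

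\subsection{The dual energy}
For a window $K$ and $\om\in\Conf(K)$, define
\[
H^*_K(\om)=\sup_\phi\Big\{\la\rho^{\om,K},\phi\ra-\tfrac12\|\nabla\phi\|_K^2\Big\}\in[0,\infty],
\]
where $\phi$ ranges over all test functions. For a fixed number of bridges this is a supremum of continuous functions of the bridges, so $H_K^*$ is measurable. Constant test functions show that $H^*_K(\om)<\infty$ forces $\om\in\Neut(K)$, and then $\phi=V^{\om,K}$ in \eqref{eq:gauss} shows that $H_K(\om)\le H^*_K(\om)$. If $K$ is tiled by windows $K_l$ and $\om$ is the disjoint union of $\om_l\in\Conf(K_l)$, the expression in braces is a sum over $l$. Hence
\begin{equation}\label{eq:sub}
H_K(\om)\le H^*_K(\om)\le\sum_lH^*_{K_l}(\om_l)
\end{equation}
whenever the right-hand side is finite.

For a test function $\phi$, let $\phi_j(t)$ be the mean of $\phi_t$ over the cell $T_j$, and let $\bar\phi_j$ be the time average of $\phi_j$. We regard $\phi_j$ as a test function that does not depend on $z$.

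\begin{lemma}[Oscillation of test functions]\label{lem:osc}
We have $\|\phi-\phi_j\|_{T_j}\le C\|\nabla\phi\|_{T_j}$. If $J$ is a window containing $T_j$, then
\begin{enumerate}
\item $|\bar\phi_i-\bar\phi_j|\le|J|^{1/2}\|\nabla\phi\|_J$ for every cell $T_i\subseteq J$;
\item $\la\delta^\eta_{b(\cdot)},|\phi-\phi_j|\ra\le C|J|^{1/2}\|\nabla\phi\|_J$ for every bridge $b$ with $B_\eta(b(t))\subseteq J$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and put $u=\phi_t$. Let $u_T$ be the mean of $u$ over a slab $T=[x,x+1]\times D\subseteq J$. The Poincar\'e inequality gives $\|u-u_T\|_{L^2(T)}\le C\|\nabla u\|_{L^2(T)}$. Every ball $B_\eta(z)\subseteq J$ lies in such a slab, and the trace inequality on the ball then gives $\int|u-u_T|\,\dd\delta^\eta_z\le C\|\nabla u\|_{L^2(T)}$. Also $|u_T-u_{T_j}|\le\int_J|\partial_xu|\le|J|^{1/2}\|\nabla u\|_{L^2(J)}$. Averaging over $t$ proves all three claims.
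\end{proof}

Call $b$ \emph{pinned} to $T_j$ if $|b_x(t)-j-\frac12|\le\frac14$ for all $t$. If $\zeta$ consists of $n\le2$ bridges pinned to $T_j$, then part (2) with $J=T_j$ gives
\begin{equation}\label{eq:pin}
\big|\la\rho^{\zeta,T_j},\phi\ra-(n-1)\bar\phi_j\big|\le C\|\nabla\phi\|_{T_j}.
\end{equation}
In particular, $H^*_{T_j}(\zeta)\le C$ if $n=1$.

\subsection{Screened configurations}
Write $r=r_R$. A \emph{pattern} is a map $\alpha:\{0,\dots,R-1\}\to\{0,1,2,*\}$, and its \emph{core} $K_\alpha$ is the union of the cells $T_j$ with $\alpha_j=*$. An \emph{$\alpha$-modification} of $\om\in\Conf(\La_R)$ consists of $\om_{K_\alpha}$ together with $\alpha_j$ pinned bridges in each remaining cell $T_j$. Let $\mathcal A_R$ be the set of patterns whose core contains $[3r,R-3r]\times D$. It has at most $4^{6r}$ elements.

\begin{definition}[$M$-regularity]
A configuration $\om\in\Conf(\La_R)$ is \emph{$M$-regular} if $\tH_{\La_R}(\om)\le MR$ and $\Psi(\om)\le MR$.
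\end{definition}

\begin{proposition}[Screening]\label{prop:screen}
For every $M\ge1$ there is $C_M$ such that the following holds for all large $R$. For each $M$-regular $\om\in\Conf(\La_R)$ there is $\alpha\in\mathcal A_R$ such that every $\alpha$-modification $\om'$ of $\om$ satisfies
\[
H^*_{\La_R}(\om')\le\tH_{\La_R}(\om)+C_MR^{15/16}.
\]
\end{proposition}

\begin{proof}
Constants in $O(\cdot)$ may depend on $M$, and $R$ is large in terms of $M$. Choose an extension $(\tilde\om,\La)$ of $\om$ from $\La_R$ whose field $E=\nabla V^{\tilde\om,\La}$ satisfies
\[
\tfrac12\|E\|^2_{\La_R}\le\tH_{\La_R}(\om)+1\le2MR,
\]
and put $\rho=\rho^{\tilde\om,\La}$.

\smallskip\noindent\textbf{Step 1: Choose the cuts.}
Say that $b$ \emph{visits} $T_j$ if it comes within distance $1$ of $T_j$ at some time. Let $X_j$ be the number of bridges of $\om$ that visit $T_j$. A bridge visits at most $2\psi(b)+4$ cells, so $\sum_{j=0}^{R-1}(X_j+\|E\|_{T_j}^2)\le8MR$. Hence there is an integer $a\in[2r,3r)$ with
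\begin{equation}\label{eq:cut}
X_j+\|E\|^2_{T_j}\le8MR^{1/8}\qquad\text{for }j=a\text{ and }j=R-a-1 .
\end{equation}
We give the estimates for the left cut; those for the right cut are their mirror images. Let $J\subseteq\La_R$ be the window formed by $T_a$ and the $\lceil2\sqrt{MR}\rceil$ cells on either side of it. Since $\tilde\om\in\Theta(\La_R)$, each bridge of $\tilde\om$ that visits $T_a$ belongs to $\om$. It therefore has $1+\psi(b)\le\sqrt{MR}$, and $B_\eta(b(t))\subseteq J$ for all $t$.

\smallskip\noindent\textbf{Step 2: Cut off the field.}
Define the half-strips $S_-=\{x\ge a\}$ and $S_+=\{x\le R-a\}$, and the cutoffs
\[
\chi_-=\min\{1,(x-a)_+\},\qquad\chi_+=\min\{1,(R-a-x)_+\}.
\]
Let $\rho^\pm$ be the charge distribution of $\tilde\om_{S_\pm}$ with background $\La\cap S_\pm$. Its total mass is an integer that does not depend on $t$; call it $-q_\pm$. Gauss's law \eqref{eq:gauss}, applied to $\chi_\pm\phi$, reads
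\begin{equation}\label{eq:split}
\la\rho^\pm,\phi\ra=(\chi_\pm E,\nabla\phi)_S+\la\sigma^\pm,\phi\ra,\qquad\sigma^\pm:=\rho^\pm-\chi_\pm\rho+\nabla\chi_\pm\cdot E\,\dd z .
\end{equation}
The stray charge $\sigma^-$ is localized near the cut. Indeed, a bridge that does not visit $T_a$ stays on one side of it, where $\chi_-=\one_{S_-}(b(0))$. Such a bridge drops out, and
\begin{equation}\label{eq:sigma}
\sigma^-_t=\sum_{b\in\om\text{ visits }T_a}\big(\one_{S_-}(b(0))-\chi_-\big)\delta^\eta_{b(t)}+\big(\chi_--1+\nabla\chi_-\cdot E_t\big)\one_{T_a}\,\dd z .
\end{equation}
Inserting $\phi_a$ into \eqref{eq:split} gives $\la\sigma^-,\phi_a\ra=-q_-\bar\phi_a$. With $\phi=1$, we obtain from \eqref{eq:sigma} and \eqref{eq:cut} that
\[
|q_-|\le X_a+1+\|E\|_{T_a}=O(R^{1/8}).
\]
For general $\phi$, we apply Lemma \ref{lem:osc} to each term of \eqref{eq:sigma}:
\begin{equation}\label{eq:stray}
\begin{aligned}
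\big|\la\sigma^-,\phi\ra+q_-\bar\phi_a\big|=\big|\la\sigma^-,\phi-\phi_a\ra\big|
&\le C\big(X_a|J|^{1/2}+1+\|E\|_{T_a}\big)\|\nabla\phi\|_{\La_R}\\
&=O(R^{3/8})\|\nabla\phi\|_{\La_R}.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 3: Cancel the stray charge.}
Define $\alpha\in\mathcal A_R$ as follows. Its core is $[a,R-a]\times D$. In the $|q_-|$ cells immediately to the left of the core, put $\alpha_j=1+\operatorname{sgn}q_-$. In the $|q_+|$ cells immediately to the right, put $\alpha_j=1+\operatorname{sgn}q_+$. Put $\alpha_j=1$ elsewhere.

Let $\om'$ be any $\alpha$-modification. Let $\lambda^-$ and $\lambda^+$ be the charge distributions of the pinned bridges and the background in the cells to the left and to the right of the core. We sum \eqref{eq:pin} over $0\le j<a$ and use the Cauchy--Schwarz inequality. We have $\sum_{j<a}(\alpha_j-1)=q_-$, and the $|q_-|$ cells with $j<a$ and $\alpha_j\ne1$ lie in $J$. So Lemma \ref{lem:osc}(1) gives
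\begin{equation}\label{eq:collar}
\big|\la\lambda^-,\phi\ra-q_-\bar\phi_a\big|\le C\big(a^{1/2}+|q_-|\,|J|^{1/2}\big)\|\nabla\phi\|_{\La_R}=O(R^{7/16})\|\nabla\phi\|_{\La_R}.
\end{equation}
The terms $q_-\bar\phi_a$ in \eqref{eq:stray} and \eqref{eq:collar} cancel. Thus, at both cuts,
\[
|\la\sigma^\pm+\lambda^\pm,\phi\ra|=O(R^{7/16})\|\nabla\phi\|_{\La_R}.
\]

\smallskip\noindent\textbf{Step 4: Conclusion.}
Since $\one_{S_-}+\one_{S_+}-1=\one_{K_\alpha}$, we have $\rho^{\om',\La_R}=\rho^-+\rho^+-\rho+\lambda^-+\lambda^+$. The function $\chi=\chi_-+\chi_+-1$ takes values in $[0,1]$ and vanishes outside $\La_R$. By \eqref{eq:split} and \eqref{eq:gauss},
\[
\la\rho^{\om',\La_R},\phi\ra=(\chi E,\nabla\phi)_S+\sum_\pm\la\sigma^\pm+\lambda^\pm,\phi\ra\le\big(\|E\|_{\La_R}+O(R^{7/16})\big)\|\nabla\phi\|_{\La_R}
\]
for every test function $\phi$. Therefore
\[
H^*_{\La_R}(\om')\le\tfrac12\big(\|E\|_{\La_R}+O(R^{7/16})\big)^2\le\tH_{\La_R}(\om)+O(R^{15/16}).\qedhere
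\]
\end{proof}

\section{LDP lower bound}\label{sec:lower}

For $n\in\{0,1,2\}$, let $\pi_{j,n}$ be $\Pois_{T_j}$ conditioned to consist of exactly $n$ bridges, all pinned to $T_j$. This event has a positive probability that does not depend on $j$, so
\begin{equation}\label{eq:pi}
\Ent(\pi_{j,n}|\Pois_{T_j})\le C .
\end{equation}
The \emph{random $\alpha$-modification} draws its pinned bridges independently from the laws $\pi_{j,\alpha_j}$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
With $\PP_N$-probability at least $e^{-CN}$, the configuration consists of one pinned bridge per cell. Then $H_{\La_N}\le CN$ by \eqref{eq:sub} and \eqref{eq:pin}. This shows that $\nu_N(\Pu)\ge e^{-CN}$.

Now let $I(P)<\infty$. We may assume that $U=\{P':|P'(f)-P(f)|<\delta\text{ for all }f\in F\}$, where $F\subseteq\Lb$ is finite and each $f\in F$ satisfies $|f|\le1$ and depends only on the bridges starting in $[-\ell,\ell]\times D$, with $\ell\in\Z$. Fix $M\ge1$ and a large $R$. Let $\e$ be the $P_{\La_R}$-probability of not being $M$-regular. Markov's inequality, applied to $W^M_R$ and to $\Psi$, and Lemma \ref{lem:range} give
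\begin{equation}\label{eq:eps}
\limsup_{R\to\infty}\e\le\frac{\W(P)+C(1+\ent(P))}M .
\end{equation}

\smallskip\noindent\textbf{Step 1: One block.}
Draw $\om$ from $P_{\La_R}$. If $\om$ is $M$-regular, let $\alpha(\om)$ be the first pattern, in a fixed enumeration of $\mathcal A_R$, that minimizes the mean of $H^*_{\La_R}$ over the random modification. Otherwise let $\alpha(\om)$ be the constant pattern $1$. This choice is measurable. Let $Q$ be the law of the random $\alpha(\om)$-modification of $\om$. We use Proposition \ref{prop:screen} in the regular case, where $\tH_{\La_R}=RW^M_R$, and \eqref{eq:sub} and \eqref{eq:pin} in the other. This gives
\begin{equation}\label{eq:Qen}
Q(H^*_{\La_R})\le R\,P(W^M_R)+C_MR^{15/16}+C\e R .
\end{equation}
In particular, $Q$ is concentrated on $\Neut(\La_R)$.

Let $w_\alpha$ be the probability that $\alpha(\om)=\alpha$, and let $P^\alpha$ be $P_{\La_R}$ conditioned on this event. Then $Q$ is the mixture, with weights $w_\alpha$, of the products of $(P^\alpha)_{K_\alpha}$ with the laws $\pi_{j,\alpha_j}$. The mean number of cells outside the core is at most $6r+\e R$. By convexity and \eqref{eq:pi},
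\begin{equation}\label{eq:Qent}
\begin{aligned}
\Ent(Q|\Pois_{\La_R})&\le\sum_\alpha w_\alpha\Ent(P^\alpha|\Pois_{\La_R})+C(r+\e R)\\
&=\Ent(P_{\La_R}|\Pois_{\La_R})-\sum_\alpha w_\alpha\log w_\alpha+C(r+\e R)\\
&\le R\,\ent(P)+C(r+\e R).
\end{aligned}
\end{equation}
The last step uses that there are at most $4^{6r}+1$ patterns.

\smallskip\noindent\textbf{Step 2: Many blocks.}
Let $m=\lfloor N/R\rfloor$. Place translates of independent samples $\om_1,\dots,\om_m$ of $Q$ side by side in $\La_{mR}$. Fill each remaining cell $T_j$ of $\La_N$ with an independent sample of $\pi_{j,1}$. The resulting law $Q_N$ is concentrated on $\Neut(\La_N)$, so $\Ent(Q_N|\PP_N)\le\Ent(Q_N|\Pois_{\La_N})$. By \eqref{eq:sub} and additivity of the entropy,
\begin{equation}\label{eq:QN}
\beta Q_N(H_{\La_N})+\Ent(Q_N|\PP_N)\le m\big(\beta Q(H^*_{\La_R})+\Ent(Q|\Pois_{\La_R})\big)+CR .
\end{equation}

\smallskip\noindent\textbf{Step 3: The empirical field.}
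For $f\in F$, put
\[
\hat f=\frac1R\sum_{i=3r+\ell}^{R-3r-\ell}f\circ\theta_i,\qquad\xi=\frac{6r+2\ell}R .
\]
The function $\hat f$ depends only on the bridges starting in $[3r,R-3r]\times D$, and these are unchanged when $\om$ is regular. Hence $|Q(\hat f)-P(\hat f)|\le2\e$. By stationarity, $|P(\hat f)-P(f)|\le\xi$. Under $Q_N$, the average $\Av f$ differs from $\frac RN\sum_{l\le m}\hat f(\om_l)$ by at most $\xi+R/N$. By \eqref{eq:eps}, we have $2\e+2\xi<\delta$ if $M$ and then $R$ are large. In that case the weak law of large numbers shows that the event $G_N=\{\Emp\in U\}$ satisfies $Q_N(G_N)\to1$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
Let $\varphi=\dd Q_N/\dd\PP_N$. Then $\nu_N(U)\ge\int_{G_N}e^{-\beta H_{\La_N}-\log\varphi}\,\dd Q_N$. Jensen's inequality, together with $H_{\La_N}\ge0$ and $\varphi\log\varphi\ge-1$, yields
\[
\log\nu_N(U)\ge\log Q_N(G_N)-\frac{\beta Q_N(H_{\La_N})+\Ent(Q_N|\PP_N)+1}{Q_N(G_N)} .
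\]
Inserting \eqref{eq:Qen}--\eqref{eq:QN}, we arrive at
\[
\liminf_{N\to\infty}\frac1N\log\nu_N(U)\ge-\beta P(W^M_R)-\ent(P)-\beta C_MR^{-1/16}-C\Big(\frac rR+\e\Big).
\]
Let $R\to\infty$ and then $M\to\infty$. By \eqref{eq:W} and \eqref{eq:eps}, the right-hand side tends to $-I(P)$.
\end{proof}

\appendix
\section{Gauss's law and measurability}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Near $o$, the function $g$ differs from the Euclidean fundamental solution by a harmonic function, and elsewhere it is smooth. By Newton's theorem and \eqref{eq:green}, the functions $g*\delta^\eta_o$ and $g*\one_\La$ are Lipschitz on $S$. So $V=V^{\om,\La}$ is continuous, and Lipschitz in $z$ uniformly in $t$. All the measures $\rho_t=\rho_t^{\om,\La}$ are supported in one window. On either side of it, neutrality makes the contribution of $-|x|/2$ to $V_t$ constant in $z$. The remainder of $V_t$ and its gradient decay exponentially, uniformly in $t$. Thus $V$ is a test function with the stated decay.

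The equation $-\Delta V_t=\rho_t$ gives $\int u\,\dd\rho_t=\int\nabla V_t\cdot\nabla u$ for smooth $u$ with compact support. By truncation and mollification, this extends to bounded Lipschitz $u$, which proves \eqref{eq:gauss}. Taking $\phi=V$ gives $\beta H_\La(\om)=\frac12\int_0^\beta\mathcal D(\rho_t,\rho_t)\,\dd t$. For $\La=\La_N$, expanding the square gives
\[
\tfrac12\mathcal D(\rho_t,\rho_t)=\mathcal H^\eta_{\La_N}(\om(t))+\tfrac N2\mathcal D(\delta^\eta_o,\delta^\eta_o).\qedhere
\]
\end{proof}

It remains to check that $\tH_K$ is measurable. Fix $n=\#\om_K$. The admissible choices of $\La$ and of the added bridges $\tilde\om\setminus\om_K$ depend only on $n$. For each choice, $\|\nabla V^{\tilde\om,\La}\|_K$ is continuous in the $n$ bridges of $\om_K$, because $\nabla(g*\delta^\eta_o)$ is bounded and translation is continuous in $L^2_{\mathrm{loc}}$. Hence $\tH_K$ is an upper semicontinuous function of these bridges.

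\end{document}
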